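\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\here}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[The definability of principal congruences]{The Undecidability of the
Definability of Principal Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

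\begin{document}

\begin{abstract}
From a Turing machine $\T$ we compute a finite groupoid $\G(\T)$ with a
semilattice term operation. If $\T$ halts, the variety generated by $\G(\T)$ has
definable principal congruences, has a finite residual bound, and is finitely
based. If $\T$ does not halt, the variety fails even to have definable principal
subcongruences, has an infinite subdirectly irreducible member, and is
inherently nonfinitely based. In particular, no algorithm decides whether a
finite algebra generates a variety with definable principal congruences.
\end{abstract}

\maketitle

\section{Introduction}

A variety $\V$ has \emph{definable principal congruences (DPC)} if a single
first-order formula $\psi(r,s,c,d)$ expresses $(r,s)\in\Cg^\B(c,d)$ in every
$\B\in\V$. By Maltsev's Lemma, this membership means that there is a chain
$r=z_0,\ldots,z_n=s$ with $\{z_{i-1},z_i\}=\{g_i(c),g_i(d)\}$, where each $g_i$
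is a composition of fundamental translations. A formula asserting that such a
chain exists, for a fixed sequence of terms, is a \emph{congruence scheme}, and
a finite disjunction of schemes is a \emph{congruence formula}. By compactness,
$\psi$ can always be taken to be a congruence formula.

Much of the interest in DPC comes from the finite basis problem. Say that $\V$
has a \emph{finite residual bound} if some integer bounds the size of its
subdirectly irreducible (SI) members. McKenzie \cite{McK78} proved that a
variety of finite type with DPC and a finite residual bound is finitely based.
Baker and Wang \cite{BW} found a weaker property that serves the same purpose.
A variety has \emph{definable principal subcongruences (DPSC)} if there are
congruence formulas $\Gamma$ and $\psi$ such that, whenever $a\neq b$ in a member
$\B$, there are $c\neq d$ for which $\Gamma(c,d,a,b)$ holds and $\psi(-,-,c,d)$
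defines $\Cg^\B(c,d)$. Every finitely generated congruence distributive variety
of finite type has DPSC \cite{BW}. DPC is far more restrictive: it fails in the
variety generated by any finite nondistributive lattice \cite{McK78}. Kiss
\cite{Kiss} characterized it for finitely generated congruence distributive
varieties, and Idziak, Kearnes, Kiss and Valeriote \cite{IKKV} showed that in a
locally finite variety it forces solvable congruences to be nilpotent.

McKenzie \cite{McKa,McKb} associated with each Turing machine $\T$ a finite
algebra $\A(\T)$ whose variety has a finite residual bound exactly when $\T$
halts. He then proved that the finite basis property is undecidable
\cite{McKc}, and Willard \cite{Wil} showed that $\A(\T)$ itself suffices for
this. The variety of $\A(\T)$ never has DPSC \cite{Moo16}. Moore \cite{Moo15}
added one operation and obtained an algebra $\A'(\T)$ for which halting, DPSC
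and the existence of a finite basis are equivalent. Nurakunov and Stronkowski
\cite{NS} deduced from this that the still weaker property of having finitely
determined syntactic congruences is undecidable. The case of DPC was raised and
left open in \cite{Moo15}, and we know of no later solution.

The main result of this paper (Theorem \ref{thm:main}) is that Moore's
equivalence can be extended to include DPC, and that this can be done with a
single binary operation. Thus DPC is undecidable even for finite groupoids with
a semilattice term operation. We first prove the equivalence for a new algebra
$\E(\T)$, which is defined in Section \ref{sec:defining}. Section
\ref{sec:terms} shows how to simplify its terms, and Section \ref{sec:SIs}
describes the finite SI's in its variety. Section \ref{sec:halts} constructs the
formula for principal congruences when $\T$ halts, and Section
\ref{sec:not halt} treats the opposite case. In Section \ref{sec:groupoids} we
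convert $\E(\T)$ into a groupoid. No earlier undecidability theorem about finite
algebras is used, so the theorems of McKenzie and Moore are recovered along the
way.

The design of $\E(\T)$ owes a great deal to $\A(\T)$. From
\cite{McKa,McKb} we take the flat semilattice, the tuples that mark a position
on the tape, the operations that detect failures of injectivity, the infinite
sequential algebra, and the idea that the halting state should switch on a
congruence distributive operation. From \cite{Moo15} we take the reduction to
comparable pairs and the idea of merging the exceptional coordinates met along a
Maltsev chain. Discriminator-like operations on flat algebras have also been
studied by Jackson \cite{Jac}. There are two new ingredients. First, one element
$*$ records both halting and noninjectivity, and it switches on a full
discriminator. Second, the machine has a queue in place of a tape. As a result,
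the constants of \emph{any} long composition of machine operations suffice to run
the halting computation.

\section{Defining $\E(\T)$}\label{sec:defining}

A \emph{queue machine} has finitely many states, among them a halting state
$\mu_0$ and an initial state $\mu_1\neq\mu_0$. Each state $q\neq\mu_0$ carries
exactly one instruction, of one of two kinds:
\begin{itemize}
\item \emph{write} a specified bit $\eps\in\{\zero,\one\}$ at the back of the
queue, and enter a state $q'$;
\item \emph{read} and remove the bit $\eps$ at the front of the queue, and enter
a state $q'_\eps$.
\end{itemize}
The machine starts in $\mu_1$ with an empty queue, and it \emph{halts} if it
reaches $\mu_0$. An attempt to read from an empty queue ends the run and does
not count as halting.

It is well known that a Turing machine started on the blank tape can be
effectively simulated by a queue machine: the queue holds a binary code of the
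current configuration followed by a separator, and is rotated once for each
step. We therefore let $\T$ be a queue machine from now on. We add to $\T$ an
unreachable state $\nu$ whose instruction is to write $\zero$ and enter $\nu$.

Let
\[
 U=\{-,\here,+\},\qquad
 \Sigma=\{\triangleright,\times,\zero,\one,\square\},\qquad
 Q=\{q\mid q\neq\mu_0\text{ is a state of }\T\}.
\]
The universe of $\E=\E(\T)$ is $\{0,*\}\cup U\cup(Q\times\Sigma)$. Members of $U$
are \emph{letters}, members of $Q\times\Sigma$ are \emph{cells}, and both are
called \emph{ordinary}. Any pair $(\mu_0,s)$ occurring below is to be read as
$*$.

An operation is \emph{strict} if its value is $0$ whenever some argument is $0$,
and is $*$ whenever no argument is $0$ and some argument is $*$. We define strict
operations by giving their values at ordinary arguments; \emph{all unlisted
values at ordinary arguments are $0$}. The first two strict operations are
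\[
 x\sqcap x=x,\qquad\qquad
 I(-)=(\mu_1,\triangleright),\quad I(\here)=I(+)=(\mu_1,\square).
\]
The next three are $W$, $R_\zero$ and $R_\one$. If $q$ writes $\eps$ and enters
$q'$, put
\[
 W((q,s),\lambda)=\begin{cases}
 (q',s)&\text{if }\lambda=-\text{ and }s\neq\square,\\
 (q',\eps)&\text{if }\lambda=\here\text{ and }s=\square,\\
 (q',\square)&\text{if }\lambda=+\text{ and }s=\square.
 \end{cases}
\]
If $q$ is a reading state and $\eps\in\{\zero,\one\}$, put
\[
 R_\eps((q,s),\lambda)=\begin{cases}
 (q'_\eps,s)&\text{if }\lambda=-\text{ and }s\in\{\triangleright,\times\},\\
 (q'_\eps,\times)&\text{if }\lambda=\here\text{ and }s=\eps,\\
 (q'_\eps,s)&\text{if }\lambda=+\text{ and }s\in\{\zero,\one,\square\}.
 \end{cases}
\]
Let $\F=\{I,W,R_\zero,R_\one\}$. For each $F\in\F$ there is a strict operation of
twice the arity,
\[
 T_F(\bar x,\bar y)=\begin{cases}
 F(\bar x)&\text{if }\bar x=\bar y,\\
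 *&\text{if }\bar x\neq\bar y\text{ and }F(\bar x)=F(\bar y)\neq0.
 \end{cases}
\]
The last operation is not strict. For arbitrary arguments, let
\begin{equation}\label{eq:D}
 D(m,w,x,y,u,v)=\begin{cases}
 m\sqcap w&\text{if }m\neq *,\\
 u&\text{if }m=*\text{ and }x=y,\\
 v&\text{if }m=*\text{ and }x\neq y.
 \end{cases}
\end{equation}
The eleven fundamental operations of $\E$ are
\[
 \{0,\sqcap,D\}\cup\F\cup\{T_F\mid F\in\F\}.
\]
We write $\V$ for the variety $\V(\E)$. It is locally finite.

Three term operations will be used throughout:
\begin{align*}
 x\wedge y&=D(x\sqcap y,x\sqcap y,x,y,x,0)
   &&=\begin{cases}x&\text{if }x=y,\\0&\text{otherwise,}\end{cases}\\
 m\circ u&=D(m,0,u,u,u,u)
   &&=\begin{cases}u&\text{if }m=*,\\0&\text{otherwise,}\end{cases}\\
 m\diamond w&=D(m,w,m,m,m,m)
   &&=\begin{cases}*&\text{if }m=*,\\m\sqcap w&\text{otherwise.}\end{cases}
\end{align*}
Thus $\wedge$ is a semilattice operation with least element $0$, and $\leq$
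denotes its order in any member of $\V$. The value of $D(m,w,x,y,u,v)$ in $\E$ is
always one of $0,w,u,v$. Hence $\V$ satisfies
\begin{equation}\label{eq:below}
 D(m,s\wedge w,x,y,s\wedge u,s\wedge v)\leq s
 \qquad\text{and}\qquad m\circ s\leq s.
\end{equation}
Since $\{0\}$ is a subuniverse of $\E$, the map $x\mapsto z\circ x$ is an
idempotent endomorphism of $\E$ for each $z$. This is expressed by identities, so
it is true in every member of $\V$.

We now describe the simulation of $\T$ in $\E^\ZZ$. For $n\in\ZZ$ let
\[
 \alpha_n(k)=\begin{cases}-&\text{if }k<n,\\ \here&\text{if }k=n,\\
 +&\text{if }k>n,\end{cases}
 \qquad
 \beta_n(k)=\begin{cases}(\nu,\zero)&\text{if }k<n,\\
 (\nu,\square)&\text{if }k\geq n.\end{cases}
\]
Suppose that $\T$ performs at least $t\geq 0$ steps, and that after $t$ steps it
is in state $q_t$, has written the bits $\eps_1,\ldots,\eps_{j_t}$, and has read
$i_t$ of them. Then $t=i_t+j_t$. Put
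\[
 \gamma_{n,t}(k)=\begin{cases}
 (q_t,\triangleright)&\text{if }k<n,\\
 (q_t,\times)&\text{if }n\leq k<n+i_t,\\
 (q_t,\eps_{k-n+1})&\text{if }n+i_t\leq k<n+j_t,\\
 (q_t,\square)&\text{if }k\geq n+j_t.
 \end{cases}
\]
If $q_t=\mu_0$, this tuple is constantly $*$. Let $X$ consist of all $\alpha_n$,
all $\beta_n$, and all $\gamma_{n,t}$ with $q_t\neq\mu_0$.

\begin{lem}\label{lem:simulation}
The following is a complete list of the cases in which an operation from $\F$,
applied to members of $X$, has a value that is nowhere $0$.
\begin{enumerate}
\item $I(\alpha_n)=\gamma_{n,0}$.
\item $W(\beta_n,\alpha_n)=\beta_{n+1}$.
\item $W(\gamma_{n,t},\alpha_{n+j_t})=\gamma_{n,t+1}$, if step $t+1$ writes.
\item $R_\eps(\gamma_{n,t},\alpha_{n+i_t})=\gamma_{n,t+1}$, if step $t+1$ reads
the bit $\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
The operation $I$ requires a letter. The others require a cell whose state is of
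the appropriate kind, followed by a letter. For $W$ the letter must be $-$
exactly when the symbol is not $\square$, so the second argument is $\alpha_l$
with $l$ the first position carrying $\square$. For $R_\eps$ the letter must be
$-$ exactly when the symbol is $\triangleright$ or $\times$. This forces
$l=n+i_t$, and position $l$ must then carry $\eps$. The stated values follow from
the definitions.
\end{proof}

\begin{defn}
A \emph{track of length $n$} is a term $p(x,\bar y)$ obtained from $x$ by applying
$n$ operations from $\F$ in succession, each time filling the other argument, if
there is one, with a new variable. Substituting constants for $\bar y$ gives a
\emph{track polynomial}.
\end{defn}

Up to the names of the variables there are $7^n$ tracks of length $n$, and $\V$
satisfies $p(0,\bar y)\approx0$ for each of them. Whenever $\T$ is assumed to
halt, $M$ will denote its running time and $N=2M$.

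\begin{lem}\label{lem:long}
Suppose that $\T$ halts. For each track $p$ of length at least $N$ there is a term
$h$, in the same variables, such that $\V\models p\approx h\circ p$.
\end{lem}
\begin{proof}
It is enough to find a term $h_0$ that takes the value $*$ under every assignment
in $\E$ that makes $p$ ordinary. Indeed, $h=p\diamond h_0$ is then $*$ whenever
$p\neq0$. We may assume that some such assignment exists.

Under such an assignment, strictness makes all variables and intermediate values
ordinary, and the output of each operation is a cell. Hence every operation of
$p$ after the first is $W$ or an $R_\eps$, and it receives the preceding output as
its first argument. There are at least $2M-1$ of these operations, so either $M$
of them are $W$ or $M$ of them are of the form $R_\eps$. Choose one kind that
occurs $M$ times. Let $y_1,\ldots,y_M$ be the second arguments of its first $M$
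occurrences among these operations. This choice depends only on $p$.

Fix an assignment making $p$ ordinary. Call a cell \emph{passed} if its symbol is
not $\square$, in the case of $W$, or if its symbol is $\triangleright$ or
$\times$, in the case of the $R_\eps$. Operations of the other kind do not change
whether a cell is passed. An operation of the chosen kind uses the letter $-$
exactly when its input is passed, and its output is passed exactly when it uses
$-$ or $\here$. So in the word $y_1\cdots y_M$ the letter $+$ can be followed only
by $+$ or $\here$, while $\here$ and $-$ can be followed only by $-$. It follows
that there is $k\in\ZZ$ with $y_j=\alpha_j(k)$ for $1\leq j\leq M$.

By Lemma \ref{lem:simulation} there is a term $h_0$, independent of the
assignment, with $h_0(\alpha_1,\ldots,\alpha_M)=\gamma_{1,M}$. This tuple is
constantly $*$. Evaluating at $k$ gives $h_0(y_1,\ldots,y_M)=*$.
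\end{proof}

\section{Simplifying terms}\label{sec:terms}

The operation $D$ is complicated only where $*$ is present. We first consider
algebras in which $*$ leaves no trace.

\begin{defn}
An algebra in $\V$ is \emph{tame} if it satisfies $x\circ y\approx0$. It is
\emph{flat} if $x\wedge y=0$ whenever $x\neq y$.
\end{defn}

\begin{lem}\label{lem:tame}
Tame algebras satisfy the following identities.
\begin{enumerate}
\item $x\sqcap y\approx x\wedge y$ and $D(z,w,x,y,u,v)\approx z\wedge w$.
\item $T_F(\bar x,\bar y)\approx F(\bar x)\wedge F(\bar y)\approx
F(\bar x\wedge\bar y)$ for $F\in\F$.
\item If $\T$ halts, $p\approx0$ for every track $p$ of length at least $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that terms $s$ and $m$ agree under every assignment in $\E$ for which
$m\neq*$. Then $\V$ satisfies
\[
 s\approx D(m,m,0,0,m\circ s,0)\qquad\text{and}\qquad
 m\approx D(m,m,0,0,m\circ m,0),
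\]
so tame algebras satisfy $s\approx m$.

For (1), apply this to $m=x\sqcap y$ and $s=x\wedge y$. Then apply it to
$m=z\diamond w$, with $s$ each of $D(z,w,x,y,u,v)$ and $z\sqcap w$. For (2), take
$m=T_F(\bar x,\bar y)$. If $m\neq*$, then some argument is $0$, or all arguments
are ordinary and $\bar x=\bar y$, or all are ordinary, $\bar x\neq\bar y$ and
$F(\bar x)\wedge F(\bar y)=0$. In each case the three terms in (2) agree. Item
(3) follows from Lemma \ref{lem:long}.
\end{proof}

Call an algebra \emph{basic} if it is a subalgebra of $\E$ or is tame and flat. In
a tame flat algebra we call every nonzero element ordinary, and no element is
$*$. With this convention, the definitions and Lemma \ref{lem:tame} show that
every basic algebra obeys the following rules.
\begin{enumerate}
\item[(B1)] The operations $\sqcap$, $F$ and $T_F$ (for $F\in\F$) are strict, and
$D$ is given by \eqref{eq:D}.
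\item[(B2)] For ordinary $x,y$ we have $x\sqcap y=x\wedge y$. If
$T_F(\bar x,\bar y)$ is ordinary, it equals both $F(\bar x)$ and $F(\bar y)$.
\end{enumerate}

For each term $\tau$ we define terms $\tau^\flat$ and $\tau^\sharp$ by recursion.
Both constructions fix the variables and $0$, and commute with the strict
fundamental operations. For $\tau=D(\tau_1,\ldots,\tau_6)$ we put
\[
 \tau^\flat=\tau_1^\flat\sqcap\tau_2^\flat\qquad\text{and}\qquad
 \tau^\sharp=\tau_1^\sharp\diamond\tau_2^\sharp.
\]
Thus $\tau^\flat$ does not involve $D$. The next lemma says that $\tau^\sharp$
marks with $*$ every place where $\tau^\flat$ might differ from $\tau$.

\begin{lem}\label{lem:sharp}
Let $\bar a$ and $\bar c$ be tuples in a basic algebra with $a_i\in\{0,c_i\}$ for
all $i$. If $\tau^\sharp(\bar c)\neq*$, then
\[
 \tau(\bar a)=\tau^\flat(\bar a)\in\{0,\tau^\sharp(\bar c)\}.
\]
\end{lem}
\begin{proof}
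We use induction on $\tau$. The cases of variables and $0$ are immediate.

Let $\tau=f(\tau_1,\ldots,\tau_k)$ with $f$ strict. Since
$\tau^\sharp(\bar c)\neq*$, either some $\tau_j^\sharp(\bar c)$ is $0$ or all of
them are ordinary. In the first case $\tau_j(\bar a)=\tau_j^\flat(\bar a)=0$ by
induction, so $\tau(\bar a)=\tau^\flat(\bar a)=0$. In the second case
$\tau_j(\bar a)=\tau_j^\flat(\bar a)\in\{0,\tau_j^\sharp(\bar c)\}$ for every $j$,
and the conclusion follows because $0$ is absorbing for $f$.

Let $\tau=D(\tau_1,\ldots,\tau_6)$. Then $\tau_1^\sharp(\bar c)\neq*$, and by
induction $\tau_1(\bar a)\neq*$. Hence
$\tau(\bar a)=\tau_1(\bar a)\sqcap\tau_2(\bar a)$ and
$\tau^\sharp(\bar c)=\tau_1^\sharp(\bar c)\sqcap\tau_2^\sharp(\bar c)$. The
argument of the previous paragraph now applies with $f=\sqcap$.
\end{proof}

\section{Subdirectly irreducible algebras in $\V(\E(\T))$}\label{sec:SIs}

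We show that every finite SI in $\V$ is basic, whether or not $\T$ halts. The
first lemma is needed for the SI's that are not tame.

\begin{lem}\label{lem:patch}
Let $\B\in\V$, let $z\in B$, and put $e=z\circ z$. If $g$ is a unary polynomial of
$\B$ and $\{r,r'\}=\{g(e),g(0)\}$, then there is $m\in B$ with
\[
 r=D(m,r',e,0,r',e\circ r).
\]
\end{lem}
\begin{proof}
Write $g(x)=\tau(x,\bar b)$ and take $m=\tau^\sharp(e,\bar b)$. For either way of
matching $r,r'$ with $g(e),g(0)$, the assertion is an identity in $z$ and
$\bar b$. We may therefore check it in $\E$, where $e\in\{0,*\}$.

If $m=*$ and $e=0$, the right side is $r'$, which equals $r$. If $m=e=*$, the
right side is $e\circ r=r$. Suppose that $m\neq*$. By Lemma \ref{lem:sharp},
$g(e)=\tau^\flat(e,\bar b)$ and $g(0)=\tau^\flat(0,\bar b)$, and both lie in
$\{0,m\}$. If $x$ does not occur in $\tau^\flat$, they are equal. If $x$ does
occur, strictness puts both in $\{0,*\}$, so both are $0$. In either case
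$r=r'\in\{0,m\}$, and the right side is $m\sqcap r'=r$.
\end{proof}

\begin{lem}\label{lem:wild SI}
A finite SI $\C\in\V$ that is not tame embeds in $\E$.
\end{lem}
\begin{proof}
Choose $z$ such that the map $x\mapsto z\circ x$ is not constantly $0$, and put
$e=z\circ z$. Since $\V$ satisfies $(z\circ z)\circ x\approx z\circ x$ and
$0\circ x\approx0$, we have $e\neq0$.

Let $\theta$ be the monolith of $\C$. It contains a pair of distinct comparable
elements. Choose $r$ minimal such that $(r,s)\in\theta$ for some $s<r$. If $y<r$,
then $(y,y\wedge s)\in\theta$, so $y\leq s$ by minimality.

There is a Maltsev chain witnessing $(r,s)\in\Cg(e,0)$, and some link of it has
exactly one endpoint $\geq r$. Taking the meet of its polynomial with $r$ gives a
polynomial $g$ with $\{g(e),g(0)\}=\{r,r'\}$ and $r'<r$. Thus $r'\leq s$.

Suppose that the endomorphism $x\mapsto e\circ x$ is not injective. Its kernel
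then contains $\theta$, so $e\circ r=e\circ s\leq s$. Lemma \ref{lem:patch} and
\eqref{eq:below} give
\[
 r=D(m,r',e,0,r',e\circ s)\leq s,
\]
a contradiction. So this idempotent endomorphism is the identity, and
$z\circ x=x$ for all $x\in C$.

Take $\B\leq\E^L$, a homomorphism from $\B$ onto $\C$, and a preimage $z_0$ of
$z$. Let $K=\{l\mid z_0(l)=*\}$. The subalgebra $z_0\circ\B$ still maps onto
$\C$. Its members vanish outside $K$, so it embeds in $\E^K$ by projection, and
$z_0\circ z_0$ goes to the constant tuple $*$. Therefore the expansion $(\C,e)$
belongs to the variety generated by $(\E,*)$. In $(\E,*)$ the term
$D(*,0,x,y,u,x)$ is the ternary discriminator, so this variety is congruence
distributive and the nontrivial subalgebras of $(\E,*)$ are simple. By
J\'onsson's Lemma \cite[Section IV.6]{BS}, the SI algebra $(\C,e)$ is a
homomorphic image of such a subalgebra, and hence is isomorphic to it.
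\end{proof}

\begin{lem}\label{lem:tame SI}
A tame SI $\C\in\V$ is flat. If $\T$ halts, then $|C|\leq7^N$.
\end{lem}
\begin{proof}
Choose $s<r$ with $(r,s)$ in the monolith. For $z\in C$, let $P(z)$ be the set of
track polynomials $p$ with $p(z)\geq r$. By Lemma \ref{lem:tame}(2), tracks
commute with $\wedge$, so $P(z\wedge z')=P(z)\cap P(z')$. If $f$ is a fundamental
translation of an operation in $\F$, then $p\in P(f(z))$ if and only if
$pf\in P(z)$. By Lemma \ref{lem:tame}, the remaining operations of $\C$ are
composed from $0$, $\wedge$ and $\F$. So the kernel of $P$ is a congruence. The
identity polynomial lies in $P(r)\setminus P(s)$, and therefore $P$ is injective.
Since $P(0)=\emptyset$, we have $P(z)\neq\emptyset$ for $z\neq0$.

For tracks $p$ and $q$ we have the identity
\[
 p(x\wedge y,\bar u)\wedge q(x,\bar v)\approx
 p(x\wedge y,\bar u)\wedge q(x\wedge y,\bar v),
\]
because in $\E$ either $x\wedge y=x$ or both sides vanish. Suppose that
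$0<y\leq x$ in $\C$, and choose $p\in P(y)$. For any $q\in P(x)$ the identity gives
$r\leq p(y)\wedge q(x)\leq q(y)$. Thus $P(x)\subseteq P(y)$. Also
$P(y)=P(x)\cap P(y)$, so $x=y$. This proves that $\C$ is flat.

Each $z\neq0$ now satisfies $p(z,\bar b)=r$ for some track $p$ and some $\bar b$.
The track determines $z$. Indeed, if also $p(z',\bar b')=r$, then
$p(z\wedge z',\bar b\wedge\bar b')=r$, whence $z\wedge z'\neq0$ and $z=z'$. If $\T$
halts, $p$ has length less than $N$ by Lemma \ref{lem:tame}(3). Hence
$|C|\leq1+\sum_{n<N}7^n\leq7^N$.
\end{proof}

A theorem of Quackenbush \cite{Qua} says that a locally finite variety with an
infinite SI has arbitrarily large finite SI's. Together with the last two lemmas,
it gives the following.

\begin{thm}\label{thm:SIs}
Every finite member of $\V$ is a subdirect product of basic algebras. If $\T$
halts, then $\V$ has a finite residual bound.
\end{thm}

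\section{If $\T$ halts}\label{sec:halts}

Throughout this section $\T$ halts. The central step replaces an entire Maltsev
chain by a single polynomial of bounded complexity. We collect the exceptional
coordinates of the chain in one element $m$. On those coordinates the
discriminator produces the required values, and on the others a short track does.

\begin{lem}\label{lem:one step}
Let $\B\in\V$ be finite and let $d\leq c$ in $\B$. Suppose that
$r=z_0,\ldots,z_n$ is a sequence with $\{z_{i-1},z_i\}=\{g_i(c),g_i(d)\}$, where
each $g_i$ is a composition of fundamental translations. Put
$t=z_0\wedge\cdots\wedge z_n$. Then there are $m\in B$ and a polynomial $p$, which
is either the constant $r$ or a track polynomial of length less than $N$, such
that
\[
 g(x)=D(m,p(x),x,c,r,t)
\]
satisfies $g(c)=r$ and $g(d)=t$.
\end{lem}
\begin{proof}
Represent $\B$ as a subdirect product of basic algebras. When working in one
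coordinate, we use the same names for elements and their projections. In each
coordinate $d\in\{0,c\}$ and $t\in\{0,r\}$. Moreover, in a coordinate where
$c=d$, all the $z_i$ agree, and so $t=r$.

Write $g_i(x)=\tau_i(x,\bar b_i)$, with $\tau_i$ the term corresponding to the
given composition, and put
\[
 g_i^\flat(x)=\tau_i^\flat(x,\bar b_i),\qquad m_i=\tau_i^\sharp(c,\bar b_i).
\]
Call $i$ \emph{active} if $x$ occurs in $\tau_i^\flat$. Let $j$ be the least active
index, or let $j=n$ if there is none, and define
\[
 m=(\cdots((r\diamond m_1)\diamond m_2)\cdots)\diamond m_j.
\]

If no index is active, let $p$ be the constant $r$. Otherwise $g_j^\flat$ is a
composition of translations of strict operations. Delete the translations of
$\sqcap$, and replace each translation of a $T_F$ by the translation of $F$ that
uses the half of the arguments containing the variable. Let $p$ be the resulting
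track polynomial. By (B1) and (B2),
\begin{equation}\label{eq:track}
 p(c)=g_j^\flat(c)\quad\text{in every coordinate where $g_j^\flat(c)$ is
 ordinary.}
\end{equation}

\begin{claim}
In each coordinate one of the following holds:
\begin{enumerate}
\item[(a)] $m=*$;
\item[(b)] $m=r=t=0$;
\item[(c)] $m=r$ is ordinary, $p(c)=r$, and $p(d)=t$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim]
If $r=*$ we have (a), and if $r=0$ we have (b). Assume that $r$ is ordinary and
$m\neq*$. Then none of the partial products in the definition of $m$ is $*$.

We show by induction that $z_{i-1}=r$ and $m_i=r$ for $1\leq i\leq j$. Suppose that
$z_{i-1}=r$ and $m_1=\cdots=m_{i-1}=r$. The $i$th partial product is
$r\sqcap m_i$, so $m_i\neq*$. By Lemma \ref{lem:sharp},
\[
 g_i(c)=g_i^\flat(c)\in\{0,m_i\},\qquad g_i(d)=g_i^\flat(d)\in\{0,m_i\}.
\]
One of these two elements is $z_{i-1}=r$, so $m_i=r$. If $i$ is not active, they
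are equal, and $z_i=r$. This completes the induction and shows that $m=r$.

If no index is active, every $z_i$ equals $r$, and (c) holds. Suppose that $j$ is
active. Then $g_j^\flat(0)=0$, and one of $g_j^\flat(c),g_j^\flat(d)$ is $r$. As
$d\in\{0,c\}$, this gives $g_j^\flat(c)=r$, and so $p(c)=r$ by \eqref{eq:track}.
If $d=c$, then $p(d)=r=t$. If $d=0$, then $z_j=g_j^\flat(0)=0$, so $t=0=p(d)$.
Thus (c) holds.
\end{proof}

Suppose that $p$ is a track polynomial of length at least $N$. Lemma
\ref{lem:long} gives $h\in B$ with $p(c)=h\circ p(c)$, so $h=*$ in every
coordinate of type (c). Replace $m$ by $m\diamond h$. Coordinates of types (a) and
(b) keep their type, and those of type (c) acquire type (a). We may then replace
$p$ by the constant $r$ without affecting the claim.

It remains to evaluate $g$. In a coordinate of type (a) we have $g(c)=r$, and
$g(d)$ is $t$ if $d\neq c$ and is $r=t$ if $d=c$. In a coordinate of type (b), $g$
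is constantly $0$. In a coordinate of type (c) we have $g(c)=r\sqcap r=r$ and
$g(d)=r\sqcap t=t$.
\end{proof}

Let $\varphi(r,t,c,d)$ be the formula
\[
 \bigvee_p\ \exists m,\bar y\ \big[\,r=D(m,p(c,\bar y),c,c,r,t)\ \text{ and }\
 t=D(m,p(d,\bar y),d,c,r,t)\,\big],
\]
where $p$ ranges over the tracks of length less than $N$ and one further term,
the variable $r$. Define
\[
 \psi_0(r,s,c,d)=\exists t\,\big[\varphi(r,t,c,d)\text{ and }
 \varphi(s,t,c,d)\big].
\]

\begin{thm}\label{thm:dpc}
If $\T$ halts, then $\V$ has DPC. More generally, for each $k$ there is an
existential positive formula that defines the congruence generated by any $k$
pairs in any member of $\V$.
\end{thm}
\begin{proof}
The formula $\varphi(r,t,c,d)$ says that a certain polynomial sends $(c,d)$ to
$(r,t)$. Hence $\psi_0(r,s,c,d)$ implies $(r,s)\in\Cg(c,d)$. Conversely, let
$\B\in\V$, $d\leq c$, and $(r,s)\in\Cg^\B(c,d)$. A Maltsev chain from $r$ to $s$,
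together with its constants and $c,d$, lies in a finite subalgebra. Apply Lemma
\ref{lem:one step} there to the chain and to its reverse. The element $t$ is the
same both times, so $\psi_0(r,s,c,d)$ holds in the subalgebra, and therefore in
$\B$. Thus $\psi_0$ defines $\Cg(c,d)$ throughout $\V$ whenever $d\leq c$.

Now suppose that an existential positive formula $\chi(u,v)$, with parameters,
defines a congruence $\theta$ of $\B$. Replace each equation $u=v$ in $\psi_0$ by
$\chi(u,v)$. The new formula is existential positive, and it says that $\psi_0$
holds of the images of $r,s,c,d$ in $\B/\theta$. For $d\leq c$ it therefore defines
$\theta\vee\Cg(c,d)$. Iterating, we obtain a uniform definition of the congruence
generated by any fixed number of comparable pairs. The theorem follows, since
\[
 \Cg(a,b)=\Cg(a,a\wedge b)\vee\Cg(b,a\wedge b).\qedhere
\]
\end{proof}

Theorems \ref{thm:SIs} and \ref{thm:dpc} supply the hypotheses of the theorem of
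McKenzie \cite{McK78} quoted in the introduction.

\begin{cor}\label{cor:fb}
If $\T$ halts, then $\V$ is finitely based.
\end{cor}

\section{If $\T$ does not halt}\label{sec:not halt}

Let $\S$ be the following version of McKenzie's sequential algebra. Its universe
is $\{0\}\cup\{a_k,b_k\mid k\in\ZZ\}$. The operations in $\F$ are identically $0$,
except that
\[
 W(b_k,a_k)=b_{k+1}.
\]
The operation $\sqcap$ is the flat meet with least element $0$, and
\[
 T_F(\bar x,\bar y)=F(\bar x)\sqcap F(\bar y),\qquad D(m,w,x,y,u,v)=m\sqcap w.
\]
By \emph{collapsing} a subset of an algebra we mean forming the equivalence
relation with that subset as its only nontrivial class.

\begin{lem}\label{lem:S}
If $\T$ does not halt, then $\S\in\V$.
\end{lem}
\begin{proof}
Let $Z$ be the set of tuples in $\E^\ZZ$ that are $0$ somewhere. We check that
$X\cup Z$ is a subuniverse. A strict operation with an argument in $Z$ has its
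value in $Z$, so consider arguments in $X$. All their entries are ordinary. The
tuple $x\sqcap y$ is $x$ if $x=y$, and lies in $Z$ otherwise. For $F\in\F$, Lemma
\ref{lem:simulation} gives $F(\bar x)\in X\cup Z$, because $\mu_0$ is never
reached. Also $T_F(\bar x,\bar x)=F(\bar x)$.

The tuple $\gamma_{n,t}$ determines $n$, $i_t$ and $j_t$, and hence $t$. Lemma
\ref{lem:simulation} therefore shows that each member of $X$ is the value of $F$
at no more than one tuple from $X$. So if $\bar x\neq\bar y$, there is a coordinate
at which $F(\bar x)$ and $F(\bar y)$ differ or one of them is $0$. At that
coordinate $T_F(\bar x,\bar y)$ is $0$, and thus $T_F(\bar x,\bar y)\in Z$. Finally,
$D(m,w,x,y,u,v)$ lies in $Z$ if $m\in Z$, and equals $m\sqcap w$ if $m\in X$.

Let $Y$ consist of $Z$ and all the $\gamma_{n,t}$. The same computations show that
a strict operation with an argument in $Y$ has its value in $Y$. They also show
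that $D(m,w,x,y,u,v)$ and $m\sqcap w$ are either equal or both in $Y$. Collapsing
$Y$ therefore gives a congruence. The quotient is isomorphic to $\S$, via
$\alpha_k\mapsto a_k$, $\beta_k\mapsto b_k$ and $Y\mapsto0$.
\end{proof}

\begin{lem}\label{lem:undefinable}
If $\theta$ is a nontrivial finitely generated congruence of $\S$, then the set
$\{k\mid(b_k,0)\in\theta\}$ is neither finite nor cofinite. Consequently $\theta$
is not first-order definable in $\S$, even with parameters.
\end{lem}
\begin{proof}
By flatness, $\theta$ relates some $a_j$ or $b_j$ to $0$. Applying $W$ repeatedly
gives $(b_k,0)\in\theta$ for all $k>j$. On the other hand, for each $l$ collapsing
$\{0\}\cup\{a_k,b_k\mid k\geq l\}$ gives a congruence. For a suitable $l$ this
congruence contains the generators of $\theta$, and then $(b_k,0)\notin\theta$ for
$k<l$.

The algebra $\S$ is interpretable in $\ZZ$ with the successor function. That
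structure has quantifier elimination, so its definable subsets are finite or
cofinite.
\end{proof}

A locally finite variety is \emph{inherently nonfinitely based} if no finitely
based locally finite variety contains it. To establish this property we use the
wrapping argument of Baker, McNulty and Werner \cite{BMW}, which is short in the
present case. For $n\geq1$, define $\S^{(n)}$ in the same way as $\S$, but with
the $a$'s indexed modulo $n$ and with $W(b_k,a_{k\bmod n})=b_{k+1}$ for $k\in\ZZ$.

\begin{lem}\label{lem:wrap}
The algebra $\S^{(n)}$ is not locally finite. Each of its subalgebras generated
by fewer than $n$ elements lies in $\V(\S)$.
\end{lem}
\begin{proof}
The elements $b_0,a_0,\ldots,a_{n-1}$ generate an infinite subalgebra. A subalgebra
with fewer than $n$ generators omits some $a_j$. After shifting all indices we may
assume that it lies in the subalgebra $\C$ obtained by deleting $a_{n-1}$. Divide
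the $b$'s into the blocks $\{b_{ln},\ldots,b_{ln+n-1}\}$ for $l\in\ZZ$. Collapsing
$0$ together with all the $b$'s outside one block gives a congruence of $\C$ whose
quotient embeds in $\S$. These congruences separate the elements of $\C$.
\end{proof}

\begin{thm}\label{thm:not halt}
If $\T$ does not halt, then $\V$ does not have DPSC, has an infinite SI member,
and is inherently nonfinitely based.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:S} and \ref{lem:undefinable}, $\V$ contains a nontrivial algebra
in which no nontrivial principal congruence is definable. So DPSC fails.

Collapsing $\{0\}\cup\{a_k,b_{k+1}\mid k\geq0\}$ gives an infinite flat quotient of
$\S$ in which every nonzero element is sent to $b_0$ by a track polynomial. This
quotient is SI, with monolith $\Cg(b_0,0)$.

By Lemma \ref{lem:wrap}, any finite set of identities of $\V$ holds in $\S^{(n)}$
for large $n$, and so cannot define a locally finite variety.
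\end{proof}

\section{Passing to groupoids}\label{sec:groupoids}

McKenzie \cite{McK84} showed how to reduce finite basis questions for an
arbitrary finite type to the case of groupoids. We use a construction in the same
spirit, combining a matrix power with a primal algebra. We give the details, since
we need to follow principal congruences through it.

Let $\B$ be any algebra of the type of $\E$. A \emph{tuple operation} is a map
$(B^6)^\ell\to B^6$ each of whose components is given by a term in the $6\ell$
entries. Let $f_1,\ldots,f_{13}$ be the binary tuple operations
\[
 f_1(\bar a,\bar b)=\bar b,\qquad f_2(\bar a,\bar b)=(a_2,\ldots,a_6,b_1),
\]
together with $(\bar a,\bar b)\mapsto(F(a_1,\ldots,a_k),a_2,\ldots,a_6)$ for each
of the eleven fundamental operations $F$, where $k$ is the arity of $F$. These
generate all tuple operations. Indeed, the rotation $f_2(\bar a,\bar a)$ brings
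any entry to the first place, six applications of $f_2$ assemble a tuple from six
such entries, and the last eleven maps then compute with those entries.

Let $P=\{0,\ldots,15\}$, with addition modulo $16$. The groupoid $\widehat\B$ has
universe $B^6\times P$ and multiplication
\[
 (\bar a,p)\cdot(\bar b,q)=\begin{cases}
 (f_{q-2}(\bar a,\bar b),\ \max(p,q)+1)&\text{if }p=1\text{ and }q\geq3,\\
 (\bar a,\ \max(p,q)+1)&\text{otherwise.}
 \end{cases}
\]
We call $\bar a$ the \emph{body} and $p$ the \emph{label} of $(\bar a,p)$. Define
\[
 \G=\G(\T)=\widehat{\E(\T)}.
\]
We will use Post's theorem \cite{Post} that $p+1$ and $\max(p,q)$ generate all
operations on $P$. It follows that Webb's operation $\max(p,q)+1$ does so by
itself.

\begin{lem}\label{lem:clone}
Let $g\colon P^\ell\to P$, and let $\tau_{\bar p}$ be an $\ell$-ary tuple operation
for each $\bar p\in P^\ell$. There is a groupoid term that induces, on every
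$\widehat\B$, the operation
\[
 (\bar a_1,p_1),\ldots,(\bar a_\ell,p_\ell)\ \longmapsto\
 (\tau_{\bar p}(\bar a_1,\ldots,\bar a_\ell),\,g(\bar p)).
\]
\end{lem}
\begin{proof}
The term $\sigma(x)=x\cdot x$ keeps the body and adds $1$ to the label. The term
$\sigma^{15}(x\cdot\sigma(x))$ keeps the body and raises every label by $1$ except
for $15$, which it fixes. Iterating it and applying $\sigma$, we obtain a term
$\kappa(x)$ that keeps the body and sets the label to $0$. Then
$\sigma^{15}(\kappa(x)\cdot y)$ has the body of $x$ and the label of $y$. By Post's
theorem, we can therefore change the label of any term to an arbitrary function of
$\bar p$ while keeping its body.

If we give two terms the labels $1$ and $j+2$ and multiply them, we apply $f_j$ to
their bodies. So every tuple operation is the body of a term. Finally, let
$K\subseteq P^\ell$. Give one term the label $1$, and give a second the label $3$
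for $\bar p\in K$ and $1$ for $\bar p\notin K$. Their product has the body of the
second term for $\bar p\in K$ and that of the first otherwise. Repeating this
yields any definition by cases on $\bar p$.
\end{proof}

In particular $\G$ has the semilattice term operation
$(\bar a\wedge\bar b,\min(p,q))$. There is also a term $\Delta(x,y,u,v)$ whose value
in any $\widehat\B$ is $u$ if $x$ and $y$ have the same label, and $v$ otherwise.
For a congruence $\theta$ of $\B$, let $\widehat\theta$ relate the elements of
$\widehat\B$ that have equal labels and entrywise $\theta$-related bodies. Then
$\widehat\B/\widehat\theta\cong\widehat{\B/\theta}$.

\begin{lem}\label{lem:structure}
\mbox{}
\begin{enumerate}
\item The subalgebras of $\widehat\B$ are the $\widehat\C$ with $\C\leq\B$. Its
congruences are the $\widehat\theta$ and the total congruence.
\item Every congruence of a finite product
$\widehat\B_1\times\cdots\times\widehat\B_k$ is a product of congruences of the
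factors.
\item If $\B\in\V$, then $\widehat\B\in\V(\G)$. Every finite member of $\V(\G)$ is
isomorphic to a finite product of groupoids $\widehat\B$ with $\B\in\V$ finite.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{lem:clone}, terms can extract entries, apply the operations of
$\B$ to them, and assemble the results into an element with any label. So the
entries occurring in a subalgebra form a subuniverse $C$, and the subalgebra is
$\widehat\C$. A congruence that relates elements with different labels is total,
by an application of $\Delta$. Given any other congruence, let $\theta$ consist of
the pairs $(a,b)$ for which it relates $((a,\ldots,a),0)$ to $((b,\ldots,b),0)$.
The same terms show that $\theta$ is a congruence of $\B$ and that the given
congruence is $\widehat\theta$.

(2) Choose $x,y$ whose labels agree in the $i$th factor only. The binary polynomial
$\Delta(x,y,u,v)$ takes the $i$th component from $u$ and the others from $v$. An
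equivalence relation preserved by these $k$ polynomials is a product of
equivalence relations.

(3) The construction preserves subalgebras and quotients, and $\widehat{\E^L}$ is
isomorphic to the subalgebra of $\G^L$ consisting of the tuples with constant
label. This proves the first assertion.

A finite member of $\V(\G)$ is a quotient of some $\HH\leq\G^L$ with $L$ finite.
Call two coordinates equivalent if every member of $H$ has the same label at both.
For each class $K$, Lemma \ref{lem:clone}, applied to a list of all the members of
$H$, gives $x,y\in H$ whose labels agree exactly on $K$. The polynomials
$\Delta(x,y,u,v)$ show that $\HH$ is the direct product of its projections onto the
classes. The projection onto $K$ embeds in $\widehat{\E^K}$. Now apply (1) and (2),
discarding one-element factors.
\end{proof}

\begin{thm}\label{thm:groupoid halts}
If $\T$ halts, then $\V(\G)$ has DPC, has a finite residual bound, and is finitely
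based.
\end{thm}
\begin{proof}
By Lemma \ref{lem:structure}, a finite SI in $\V(\G)$ has the form $\widehat\B$,
where $\B\in\V$ is finite and is either SI or trivial. Theorem \ref{thm:SIs} and
Quackenbush's theorem give a finite residual bound. By \cite{McK78}, it remains
only to prove DPC.

We show that if $\HH\in\V(\G)$ is finite and $(r,s)\in\Cg^\HH(c,d)$, then this
membership holds in a subalgebra whose size is bounded in terms of $\T$ alone.
That suffices: there are only finitely many such subalgebras with four
distinguished elements, up to isomorphism, and we may choose a congruence scheme
for each. By local finiteness, the disjunction of these schemes defines principal
congruences throughout $\V(\G)$.

Suppose first that $\HH=\widehat\B$. If $c$ and $d$ have different labels, then
$r=\Delta(c,c,r,s)$ and $s=\Delta(c,d,r,s)$, so the subalgebra generated by
$r,s,c,d$ will do. Otherwise $\Cg(c,d)=\widehat\theta$, where $\theta$ is generated
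by the six pairs of corresponding entries of $c$ and $d$. By Theorem
\ref{thm:dpc}, a fixed existential formula expresses that corresponding entries of
$r$ and $s$ are $\theta$-related. Let $\C\leq\B$ be generated by the entries of
$r,s,c,d$ and witnesses for the quantifiers. Then $\C$ has bounded size, and
$(r,s)\in\Cg^{\widehat\C}(c,d)$.

In general $\HH=\prod_i\widehat\B_i$. In each factor choose $\widehat\C_i$ as above
for the projections $r_i,s_i,c_i,d_i$. The structures
$(\widehat\C_i,r_i,s_i,c_i,d_i)$ fall into a bounded number of isomorphism types.
For each type, embed one copy diagonally into the product of the factors of that
type. The product of these copies is a subalgebra of $\HH$ of bounded size that
contains $r,s,c,d$. By Lemma \ref{lem:structure}(2), the congruence of this
subalgebra generated by $(c,d)$ contains $(r,s)$.
\end{proof}

\begin{thm}\label{thm:groupoid not halt}
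If $\T$ does not halt, then $\V(\G)$ does not have DPSC, has an infinite SI member,
and is inherently nonfinitely based.
\end{thm}
\begin{proof}
The groupoid $\widehat\S$ lies in $\V(\G)$ and is interpretable in $\ZZ$ with the
successor function. Consider the principal congruence generated by
$((b_0,\ldots,b_0),0)$ and $((0,\ldots,0),0)$. Each nontrivial principal congruence
below it is $\widehat\theta$ for a nontrivial finitely generated congruence
$\theta$ of $\S$. A definition of $\widehat\theta$ would give a definition of
$\{k\mid(b_k,0)\in\theta\}$ in $\ZZ$, contrary to Lemma \ref{lem:undefinable}. So
DPSC fails.

If $\C\in\V$ is an infinite SI, then $\widehat\C$ is an infinite SI by Lemma
\ref{lem:structure}(1). Finally, by that lemma and Lemma \ref{lem:wrap}, the
groupoid $\widehat{\S^{(n)}}$ is not locally finite, while its subalgebras
generated by fewer than $n/6$ elements lie in $\V(\G)$. Any finite set of
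identities of $\G$ therefore holds in a groupoid that is not locally finite.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

DPC implies DPSC, and a finitely based locally finite variety is not inherently
nonfinitely based. The results of Sections \ref{sec:SIs}--\ref{sec:groupoids}
therefore combine as follows.

\begin{thm}\label{thm:main}
From a machine $\T$ one can compute a finite algebra $\E(\T)$ and a finite groupoid
$\G(\T)$, each with a semilattice term operation. If $\mathcal W$ is the variety
generated by either of them, then the following are equivalent.
\begin{enumerate}
\item $\T$ halts.
\item $\mathcal W$ has definable principal congruences.
\item $\mathcal W$ has definable principal subcongruences.
\item $\mathcal W$ has a finite residual bound.
\item $\mathcal W$ is finitely based.
\item $\mathcal W$ is contained in a finitely based locally finite variety.
\end{enumerate}
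\end{thm}

This settles the decision problem for DPC in every finite type.

\begin{cor}
Fix a finite type. If all its symbols have arity at most $1$, then every finite
algebra of that type generates a variety with DPC. Otherwise, the set of finite
algebras of that type that generate a variety with DPC is $\Sigma_1$-complete, and
in particular is undecidable.
\end{cor}
\begin{proof}
In the first case the variety is locally finite and has the congruence extension
property. These two conditions imply DPC by a theorem of Baldwin and Berman
\cite{BB}.

In the second case, interpret one symbol of arity at least $2$ as the
multiplication of $\G(\T)$ applied to its first two arguments. Interpret all other
symbols as constant operations with value $((0,\ldots,0),0)$. By Lemma
\ref{lem:clone} the result is term equivalent to $\G(\T)$, so Theorem
\ref{thm:main} reduces the halting problem to the set in question. That set is
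also recursively enumerable. Indeed, $\V(\A)$ has DPC if and only if, for some
congruence formula $\psi$, the identities of $\A$ prove that $\psi(-,-,c,d)$ is
always a congruence containing $(c,d)$.
\end{proof}

\end{document}
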